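\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{td}{Theorem-Definition}
\renewcommand{\thetd}{\Alph{td}}
\newtheorem{main}{Theorem}[td]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fA}{\mathfrak{a}}
\newcommand{\fF}{\mathfrak{f}}
\newcommand{\fP}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\CL}{\mathrm{C\ell}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The effective Grunwald--Wang Theorem, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Song Wang's three bounds, two
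unconditional and one under GRH, for the least conductor of an idele class
character of exponent $m$ with finitely many prescribed local components.

The auxiliary ramified places are chosen by one rule, so that the special
case of the Grunwald--Wang Theorem needs no separate treatment. Their norms
are bounded by one application of the maximum principle to quotients
$L(s)/L(s+\eta)$. The value $\eta=1$ gives both unconditional bounds, and a
small value of $\eta$ gives the bound under GRH. We use no Chebotarev
theorem, prime number theorem or explicit formula. Two of the three
exponents come out slightly smaller than before.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S:1}

Throughout, $K$ is a number field of degree $n_K$ and absolute discriminant
$d_K$, with completions $K_v$, idele group $\bI_K$ and idele class group
$C_K=\bI_K/K^\times$. Characters are continuous, and a character has
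\emph{exponent} $m$ if its $m$-th power is trivial. The component at $v$ of
a character $\chi$ of $C_K$ is written $\chi_v$.

\medskip

Suppose that a character $\chi^v$ of $K_v^\times$ of exponent $m$ is given
for each $v$ in a finite set $S$ of places. By the theorem of Grunwald
(\cite{Gr}), as corrected by Sh.\ Wang (\cite{ShW}; see \cite[Chapter
X]{AT}), the $\chi^v$ are components of one character $\chi$ of $C_K$ of
exponent $m$, apart from a special case in which exponent $2m$ may be
needed. In general $\chi$ must ramify outside $S$, and one would like to
know how small its conductor can be.

\medskip

Hoffstein and Ramakrishnan (\cite{HR}) treated this question for $m$ prime
and $\mu_m\subset K$. Lebacque (\cite{Le}) proved a weak effective version
for abelian extensions of prime exponent. The general case is due to Song
Wang, first in his thesis \cite{W01} and then, with three sharper bounds, in
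\cite{W14}. Our purpose is to prove these three bounds more simply. As in
\cite{W14}, we take $m=l^r$ with $l$ prime and $r\ge1$; any character of
finite order is a product of characters of prime power order.

\medskip

We need some notation. Let $S_\infty$ be the set of infinite places. A finite
place $v$ has prime ideal $\fP_v$, of norm $q_v$; we put $q_v=1$ for
$v\in S_\infty$, and $N_S=\prod_{v\in S}q_v$. For a local or global character
$\chi$, let $N(\chi)$ be the norm of the finite part of its conductor. Let
$\cO_S$ be the ring of $(S\cup S_\infty)$-integers, $\CL_S$ its class group,
and $D=\dim_{\bF_l}\CL_S[l]$. With $\zeta_j$ a primitive $j$-th root of
unity, put
\[
K'=K(\zeta_m),\qquad k=[K':K],\qquad e=|S\cup S_\infty|+D-\delta',
\]
where $\delta'=0$ if $\zeta_l\in K$ and $\delta'=1$ otherwise. Finally, let
\[
P(m,S)=\{x\in K^\times : x\in K_v^{\times m}\text{ for all }v\notin S\}.
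\]
All constants are effectively computable, and they are absolute unless a
dependence is indicated. GRH is the Riemann Hypothesis for the $L$-functions
of Hecke characters of finite order.

\begin{td} \label{TM:A}
For each $v\in S$ let $\chi^v$ be a character of $K_v^\times$ of exponent
$m=l^r$. A character $\chi$ of $C_K$ of exponent $m$ with $\chi_v=\chi^v$ for
all $v\in S$ exists if and only if
\begin{equation} \label{E:W}
\prod_{v\in S}\chi^v(x)=1\qquad\text{for all }x\in P(m,S).
\end{equation}
In that case, $\BPI$ denotes the least value of $N(\chi)$.
\end{td}

This is the Grunwald--Wang Theorem; Section~\ref{S:21} recalls the usual form
of \eqref{E:W}. We shall prove it together with the following bounds, in
which \eqref{E:W} is assumed.

\begin{main} \label{TM:1}
We have
\[
\log\BPI\ll l^r\,(|S\cup S_\infty|+D)\,\log(d_KN_Sl^{n_Kr}).
\]
\end{main}

\begin{main} \label{TM:2}
For every $\epsilon>0$,
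\[
\BPI\ll_{\epsilon,K,l,r}N_S^{ke(1/2+\epsilon)}\prod_{v\in S}N(\chi^v).
\]
\end{main}

\begin{main} \label{TM:3}
Under \textnormal{GRH} there is a constant $C\ge2$, depending only on $l$ and
$r$, such that
\[
\BPI\le\bigl(C\log(d_KN_Sl^{n_K})\bigr)^{2e}\prod_{v\in S}N(\chi^v).
\]
\end{main}

\emph{Remark}: Theorem~\ref{TM:1} is the first bound of \cite{W14}. The other
two are stated there with $ke+\delta$ and $2(e+\delta)$ in place of $ke$ and
$2e$, where $\delta=0$ if $K'=K$ and $\delta=1$ otherwise. They follow from
Theorems~\ref{TM:2} and~\ref{TM:3}.

\medskip

We keep the plan of \cite{W14}, which goes back to \cite{AT} and has two
parts. The first is algebraic: $\chi$ can be taken unramified at the finite
places outside $S\cup T$, provided that the places of $T$ detect every
nontrivial element of a certain finite group with $e$ generators. In
\cite[\S3]{W14} the set $T$ is built first over $K'$ and then completed by a
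descent to $K$, with different arguments for cyclic and noncyclic $K'/K$. We
detect one element at a time, over a field between $K$ and $K'$ adapted to
that element (Lemma~\ref{T:303}). The device is Deuring's passage to a
decomposition field (\cite{De}). It removes the descent, the analysis of the
special case, and the term $\delta$.

\medskip

The second part bounds the norms of the places in $T$. We prove what is
needed in the following form.

\begin{theorem} \label{T:101}
Let $E$ be a number field of degree $n$ and absolute discriminant $d$, let
$\psi$ be a nontrivial character of $C_E$ of finite order, and let $\fF$ be a
nonzero integral ideal divisible by the finite part of its conductor. There
are primes $\fP\nmid\fF$ with $\psi(\fP)\ne1$, and the least norm $X$ of such
a prime satisfies:

\smallskip
\textnormal{(A)} $X\le c_\epsilon^{\,n}\,d\,(N\fF)^{1/2+\epsilon}$ for every
$\epsilon>0$, where $c_\epsilon\geq 1$ depends only on $\epsilon$.

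\smallskip
\textnormal{(B)} Under \textnormal{GRH}, $X\ll\log^2(3^nd\,N\fF)$.
\end{theorem}

Bounds of this kind are known. Part (B) is due to Ankeny (\cite{An}) over
$\bQ$; see \cite{LMO} and \cite{Ba} for number fields, and \cite{Za} for
smaller unconditional exponents over a fixed field. The proof in \cite{W14}
uses three such bounds. One is proved there by Landau's method, and the other
two are obtained in the companion paper \cite{W15} by adapting \cite{LO} and
\cite{LMO}.

\medskip

Here they all come from one inequality. As in Landau's method we compare
$L(s,\psi)$ with $\zeta_E(s)$, but we do so through the function
\[
\frac{\zeta_E(s)}{\zeta_E(s+\eta)}-\frac{L(s,\psi)}{L(s+\eta,\psi)},
\]
with the Euler factors at $\fF$ removed. It has a pole at $s=1$, and its
Dirichlet series has no term of norm less than $X$. It is easy to bound for
$\Re s>(1-\eta)/2$, unconditionally if $\eta=1$ and under GRH if $0<\eta<1$.
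The maximum principle then bounds $X$. The estimate rests on the inequality
$|\xi(s)|\le|\xi(s+\eta)|$ for completed $L$-functions, which we take from
de~Branges and Lagarias (see \cite[Lemma 2.1]{La}, and also \cite{LS}).
Such quotients and their Dirichlet series were studied by Suzuki
(\cite{Su}). We know of no earlier use of them for least primes.

\medskip

Section~\ref{S:2} recalls the special case and collects elementary estimates.
Section~\ref{S:3} deduces the main theorems from Theorem~\ref{T:101}, which is
proved in Section~\ref{S:4}. Beyond basic algebraic number theory, the proofs
use Artin reciprocity for cyclic extensions of prime degree, and the
functional equation and Hadamard product of Hecke $L$-functions.

\section{Preliminaries} \label{S:2}

\subsection{The Special Case} \label{S:21}

The next result is classical. It serves only to translate \eqref{E:W} into its
familiar form, and none of our proofs uses it.

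\begin{proposition}[{\cite[Chapter X, Theorem 1]{AT}}] \label{T:201}
Let $j\ge2$ be the largest integer for which
$b=2+\zeta_{2^j}+\zeta_{2^j}^{-1}$ lies in $K$. Say that the \emph{special
case} occurs if $l=2$, $r>j$, the elements $-1,b,-b$ are nonsquares in $K$,
and $S$ contains every place above $2$ at which all three remain nonsquares.
In the special case $P(m,S)=K^{\times m}\cup a_0K^{\times m}$, where
$a_0=b^{m/2}$. Otherwise $P(m,S)=K^{\times m}$.
\end{proposition}

Thus \eqref{E:W} is automatic outside the special case, and in particular
when $K'/K$ is cyclic. In the special case it reads
$\prod_{v\in S}\chi^v(a_0)=1$. If this fails, our theorems apply with $2m$ in
place of $m$, because $P(2m,S)\subset K^{\times m}$.

\subsection{Elementary Estimates}

\begin{lemma} \label{T:202}
Let $E$ be a number field of degree $n$, and $\Sigma$ a finite set of finite
places of $E$.

\smallskip
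\textnormal{(1)} For $v\in\Sigma$, a character $\chi_v$ of $E_v^\times$ of
exponent $m$ has conductor dividing $\fP_v^{2v(m)+1}$. Hence
$\prod_{v\in\Sigma}N(\chi_v)\le m^{2n}N_\Sigma$.

\smallskip
\textnormal{(2)} If $K\subset E\subset K'$, then
$d_E\le(m^{n_K}d_K)^{[E:K]}$.

\smallskip
\textnormal{(3)} For $b\ge1$ and $\epsilon>0$ we have
$b^{|\Sigma|}\le c^{\,n}N_\Sigma^\epsilon$, with $c$ depending only on $b$
and $\epsilon$.
\end{lemma}

\begin{proof}
(1) By Hensel's lemma, $1+\fP_v^{2v(m)+1}$ consists of $m$-th powers.

(2) The different of $E/K$ divides that of $K'/K$, which divides
$m\zeta_m^{m-1}$.

(3) We have $b\le q_v^\epsilon$ for all but at most $nb^{1/\epsilon}$ finite
places $v$.
\end{proof}

We also need a crude lower bound for a residue. Much better regulator bounds
are known (\cite{Zi}), but a packing argument is enough.

\begin{lemma} \label{T:203}
If $E$ has degree $n$, then
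$\operatorname{Res}_{s=1}\zeta_E(s)\ge16^{-n}d_E^{-1/2}$.
\end{lemma}

\begin{proof}
By the class number formula it suffices to show that $w/R\le16^n$, where $R$
is the regulator and $w$ the number of roots of unity. Let $v_0,\dots,v_t$ be
the infinite places. For a unit $u$ put $x_i=[E_{v_i}:\bR]\log|u|_{v_i}$,
with the usual absolute values, so that $x_0+\dots+x_t=0$. The vectors of
partial sums $(x_0+\dots+x_i)_{0\le i<t}$ form a lattice of covolume $R$ in
$\bR^t$. By averaging, some translate of $[0,1]^t$ contains at least $1/R$
lattice points. Subtracting one of them from each, we obtain at least $w/R$
units with all $|x_i|\le2$.

These units lie in the ball of radius $\exp(2)$ in $E\otimes\bR$, for the norm
$\max_i|\cdot|_{v_i}$. Distinct algebraic integers are at distance at least
$1$, so the open balls of radius $1/2$ around them are disjoint. Comparing
volumes gives $w/R\le(2\exp(2)+1)^n\le16^n$.
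\end{proof}

\section{The Reduction and the Proof} \label{S:3}

In this section we prove the main theorems, assuming Theorem~\ref{T:101}.
Condition \eqref{E:W} is necessary, since $\prod_v\chi_v(x)=1$ for
$x\in K^\times$, and for $x\in P(m,S)$ the factors with $v\notin S$ are $1$.
From now on we assume \eqref{E:W}.

\subsection{The Reduction}

Put
\[
P^*(m,S)=\{x\in K^\times : m\mid v(x)\text{ for all finite }v\notin S\},
\qquad A=P^*(m,S)/P(m,S).
\]
For a finite set $T$ of places disjoint from $S$, let $A_T$ be the kernel of
the natural map $A\to\prod_{v\in T}K_v^\times/K_v^{\times m}$.

\begin{proposition} \label{T:301}
If $A_T=1$, there is a character $\chi$ of $C_K$ of exponent $m$, with
$\chi_v=\chi^v$ for $v\in S$, which is unramified at all finite places outside
$S\cup T$.
\end{proposition}

\begin{proof}
Let $U_v$ be the unit group of $K_v$ for finite $v$, and $U_v=K_v^\times$ for
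infinite $v$. On the open subgroup
\[
V=\prod_{v\in S}K_v^\times\times\prod_{v\in T}K_v^{\times m}\times
\prod_{v\notin S\cup T}U_v
\]
of $\bI_K$, define $\phi(u)=\prod_{v\in S}\chi^v(u_v)$. Suppose that
$u=xy^m\in V$ with $x\in K^\times$ and $y\in\bI_K$. Then $x\in P^*(m,S)$, and
its class lies in $A_T$. So $x\in P(m,S)$, and
$\phi(u)=\prod_{v\in S}\chi^v(x)=1$ by \eqref{E:W}.

Hence $\phi$ extends to a homomorphism $VK^\times\bI_K^m\to\bC^\times$ that
is trivial on $K^\times\bI_K^m$. As $\bC^\times$ is divisible, it extends
further to $\bI_K$. The extension is continuous because $V$ is open, and it
is the required $\chi$.
\end{proof}

The following count is standard, and is also made in \cite{W14}.

\begin{lemma} \label{T:302}
The group $A$ is killed by $m$ and can be generated by $e$ elements.
\end{lemma}

\begin{proof}
It is a quotient of $P^*(m,S)/K^{\times m}$. For $x\in P^*(m,S)$ write
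$x\cO_S=\fA^m$. Sending $x$ to the class of $\fA$ gives an exact sequence
\[
\cO_S^\times/\cO_S^{\times m}\longrightarrow P^*(m,S)/K^{\times m}
\longrightarrow\CL_S[m].
\]
The first group can be generated by $|S\cup S_\infty|-\delta'$ elements, by
the unit theorem, and any subgroup of the last by $D$ elements.
\end{proof}

\subsection{The Auxiliary Places}

For each field $E$ with $K\subset E\subset K'$ put
\[
\fF_E=m^3\prod_{v\in S\setminus S_\infty}\fP_v\,\cO_E .
\]
Let $B\ge1$ be an upper bound for the number $X$ of Theorem~\ref{T:101}, valid
for all these $E$, for $\fF=\fF_E$, and for all $\psi$ allowed there.

\begin{lemma} \label{T:303}
Let $x\in P^*(m,S)\setminus P(m,S)$. There is a place $v\notin S$ with
$x\notin K_v^{\times m}$ such that $v\mid l$ or $q_v\le B$.
\end{lemma}

\begin{proof}
By definition, $x\notin K_{v_0}^{\times m}$ for some $v_0\notin S$. If $v_0$
is infinite or divides $l$, take $v=v_0$. Otherwise $v_0$ is unramified in
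$K'$. Put $\tilde K=K'(\sqrt[m]{x})$ and
\[
E=\begin{cases}
K' &\text{if $\tilde K\ne K'$,}\\
\text{the decomposition field of $v_0$ in $K'/K$} &\text{if $\tilde K=K'$.}
\end{cases}
\]
Then \emph{$\tilde K/E$ is cyclic and $x\notin E^{\times m}$}. In the first
case this is Kummer theory. In the second, the Galois group is generated by
the Frobenius at $v_0$, and $E$ embeds in $K_{v_0}$ over $K$.

If $x$ is an $m$-th power in a field $Z$ with $E\subset Z\subset\tilde K$,
then taking norms gives $x^{[Z:E]}\in E^{\times m}$, so $l$ divides $[Z:E]$.
This applies to $Z=\tilde K$. Hence $\tilde K/E$ has a unique subextension
$E_1/E$ of degree $l$, and every such $Z$ contains $E_1$.

Let $\psi$ be a character of $C_E$ of order $l$ attached to $E_1/E$ by Artin
reciprocity. Since $x\in P^*(m,S)$, a finite place of $K$ that ramifies in
$\tilde K$ lies in $S$ or divides $l$. By Lemma~\ref{T:202}(1), the finite
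part of the conductor of $\psi$ therefore divides $\fF_E$. So there is a prime
$\fP\nmid\fF_E$ of $E$, of norm at most $B$, which does not split in $E_1$.
The place $v$ of $K$ below it satisfies $v\notin S$ and $q_v\le B$.

Suppose that $x\in K_v^{\times m}$. All $m$-th roots of $x$ lie in $\tilde K$,
so one of them lies in $Z=\tilde K\cap E_\fP$, the decomposition field of
$\fP$ in $\tilde K/E$. Then $E_1\subset Z$, and $\fP$ splits in $E_1$, a
contradiction.
\end{proof}

\begin{theorem} \label{T:304}
The character $\chi$ of Theorem-Definition~\ref{TM:A} exists, and
\[
\BPI\le(m^{12}B)^e\prod_{v\in S}N(\chi^v).
\]
\end{theorem}

\begin{proof}
Start with $T=\emptyset$. As long as $A_T\ne1$, choose an element of order $l$
in $A_T$, and add to $T$ the place that Lemma~\ref{T:303} provides for it.
Each step lowers $\dim_{\bF_l}A_T[l]$, which is at most $e$ at the start by
Lemma~\ref{T:302}. We thus reach $A_T=1$ with $|T|\le e$, and
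Proposition~\ref{T:301} gives a character $\chi$ with
\[
N(\chi)=\prod_{v\in T}N(\chi_v)\prod_{v\in S}N(\chi^v).
\]
If $e=0$, then $T$ is empty and we are done. Otherwise
$n_K\le2|S_\infty|\le2(e+1)\le4e$. The product of the $q_v$ with $v\mid l$ is
at most $l^{n_K}$, so Lemma~\ref{T:202}(1) gives
\[
\prod_{v\in T}N(\chi_v)\le m^{2n_K}N_T\le m^{3n_K}B^e\le(m^{12}B)^e.\qedhere
\]
\end{proof}

\subsection{The Three Bounds}

Put $Q=d_KN_Sm^{n_K}$, so that $n_K\ll\log Q$. For $K\subset E\subset K'$ we
have, using Lemma~\ref{T:202}(2),
\[
[E:\bQ]\le kn_K,\qquad d_E\le(m^{n_K}d_K)^k,\qquad
N\fF_E\le(m^{3n_K}N_S)^k,
\]
and so $d_E\,N\fF_E\le Q^{4k}$. We insert these estimates in
Theorem~\ref{T:101}, and the resulting value of $B$ in Theorem~\ref{T:304}.

\begin{proof}[Proof of Theorem~\ref{TM:1}]
By (A) with $\epsilon=1/2$, we may take $\log B\ll k\log Q$. Also
$\prod_{v\in S}N(\chi^v)\le Q^2$ by Lemma~\ref{T:202}(1). Hence
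\[
\log\BPI\ll(ke+1)\log Q\ll m\,(|S\cup S_\infty|+D)\log Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM:2}]
The case $e=0$ is immediate, so let $e\ge1$. By (A), we may take
$m^{12}B=b\,N_S^{k(1+\epsilon)/2}$ with $b\ge1$ depending only on $\epsilon$,
$K$ and $m$. As $\CL_S$ is a quotient of the class group of $K$, we have
$e\le|S\setminus S_\infty|+O_K(1)$. By Lemma~\ref{T:202}(3),
$b^e\ll_{\epsilon,K,m}N_S^{\epsilon/2}\le N_S^{ke\epsilon/2}$, and the bound
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM:3}]
By (B), we may take $B\ll(k\log Q)^2$. Now $k\le m$ and
$\log Q\le r\log(d_KN_Sl^{n_K})$, so the bound holds with $C$ an absolute
constant times $rm^7$.
\end{proof}

\section{The Least Prime Outside the Kernel of a Character} \label{S:4}

It remains to prove Theorem~\ref{T:101}, whose notation we keep. We write
$\sigma=\Re s$ and $\Gamma_\bR(s)=\pi^{-s/2}\Gamma(s/2)$.

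Let $\theta$ be $\psi$ or the trivial character $1$, and put $\nu=0$ or
$\nu=1$ respectively. Let $\fF_\theta$ be the finite part of its conductor and
$L(s,\theta)$ its primitive $L$-function. We use the following standard facts
(\cite[\S5]{LO}, \cite[Chapter 5]{IK}). For suitable $a_j\in\{0,1\}$
depending on $\theta$, the function
\[
\xi(s,\theta)=(s(s-1))^\nu\,(d\,N\fF_\theta)^{s/2}\,L(s,\theta)
\prod_{j=1}^n\Gamma_\bR(s+a_j)
\]
is entire of order one. Its zeros $\rho$, counted with multiplicity, lie in
$0\le\Re\rho\le1$ and are permuted by $\rho\mapsto\rho^*=1-\bar\rho$.
Moreover
\begin{equation} \label{E:had}
\xi(s,\theta)=\exp(b_0+b_1s)\prod_\rho\Bigl(1-\frac s\rho\Bigr)
\exp\Bigl(\frac s\rho\Bigr),\qquad\Re b_1=-\sum_\rho\Re\frac1\rho ,
\end{equation}
where the product and the sum converge absolutely.

\subsection{The Main Inequality}

Call $\eta\in(0,1]$ \emph{admissible} if all zeros of $\xi(s,1)$ and
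$\xi(s,\psi)$ satisfy $|\Re\rho-1/2|\le\eta/2$. Thus $\eta=1$ is always
admissible, and under GRH every $\eta\in(0,1]$ is. Fix an admissible $\eta$.
Let $L_\fF(s,\theta)$ be $L(s,\theta)$ without the Euler factors at the primes
dividing $\fF$, and put
\[
\sigma_0=\frac{1-\eta}2,\qquad
F_\theta(s)=\frac{L_\fF(s,\theta)}{L_\fF(s+\eta,\theta)},\qquad
h(s)=(s-1)L_\fF(s,1).
\]

\begin{lemma} \label{T:401}
For $\sigma>\sigma_0$ the function $s(s-1)F_\theta(s)$ is holomorphic, and
with an absolute constant $c\ge1$,
\[
|s(s-1)F_\theta(s)|\le(c^nd\,N\fF)^{\eta/2}\,|s+1|^{2+n\eta/2}.
\]
\end{lemma}

\begin{proof}
By the definition of $\xi$,
\begin{multline*}
F_\theta(s)=(d\,N\fF_\theta)^{\eta/2}\,
\frac{\xi(s,\theta)}{\xi(s+\eta,\theta)}
\left(\frac{(s+\eta)(s+\eta-1)}{s(s-1)}\right)^{\nu}\\
\times\prod_{j=1}^n\frac{\Gamma_\bR(s+a_j+\eta)}{\Gamma_\bR(s+a_j)}
\prod_{\fP\mid\fF,\ \fP\nmid\fF_\theta}
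\frac{1-\theta(\fP)N\fP^{-s}}{1-\theta(\fP)N\fP^{-s-\eta}} .
\end{multline*}
For $\sigma>\sigma_0$ no denominator other than $s(s-1)$ vanishes, which gives
the holomorphy. We bound the four kinds of quotient in turn.

\smallskip
(i) For each zero $\rho$, both $\sigma$ and $\beta=\Re\rho$ are at least
$\sigma_0$, so $|\sigma-\beta|\le\sigma+\beta-2\sigma_0=\Re(s+\eta-\rho^*)$.
As $\rho$ and $\rho^*$ have the same imaginary part,
$|s-\rho|\le|s+\eta-\rho^*|$. Grouping $\rho$ with $\rho^*$ in \eqref{E:had},
we get
\[
\left|\frac{\xi(s,\theta)}{\xi(s+\eta,\theta)}\right|
=\prod_\rho\frac{|s-\rho|}{|s+\eta-\rho|}\le1 .
\]

(ii) Each of $s$, $s-1$, $s+\eta$, $s+\eta-1$ has modulus at most $|s+1|$. So
the rational factor, multiplied by $s(s-1)$, has modulus at most $|s+1|^2$.

\smallskip
(iii) For $\Re z>0$, Stirling's formula gives
\[
\Re\frac{\Gamma'}\Gamma(z)=\Re\frac{\Gamma'}\Gamma(z+1)-\Re\frac1z
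\le\log|z+1|+O(1).
\]
Integrating from $(s+a_j)/2$ to $(s+a_j+\eta)/2$, we see that each gamma
quotient has modulus at most $(c|s+1|)^{\eta/2}$.

\smallskip
(iv) Put $t=N\fP^{\eta/2}>1$ and $z=\theta(\fP)N\fP^{-s-\eta/2}$, so that
$|z|<1$. The quotient at $\fP$ equals $t(1-tz)/(t-z)$. Its modulus is at most
$t$, because
\[
|t-z|^2-|1-tz|^2=(t^2-1)(1-|z|^2)\ge0 .
\]
Together with $(N\fF_\theta)^{\eta/2}$, these quotients therefore contribute
at most $(N\fF)^{\eta/2}$.
\end{proof}

\begin{proposition} \label{T:402}
The number $X$ exists, and for every admissible $\eta$,
\begin{equation} \label{E:main}
X^{(1+\eta)/2}\le\frac8\eta\,\bigl((2c)^nd\,N\fF\bigr)^{\eta/2}\,
\frac{h(1+\eta)}{h(1)} .
\end{equation}
\end{proposition}

\begin{proof}
For $\sigma>1$ the Euler products give
\[
F_1(s)-F_\psi(s)=\sum_{(\fA,\fF)=1}\frac{1-\psi(\fA)}{N\fA^{s}}
\prod_{\fP\mid\fA}(1-N\fP^{-\eta}).
\]
The left side has a simple pole at $s=1$, with residue $\eta h(1)/h(1+\eta)$.
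So some term on the right is nonzero, and $X$ exists. The terms with $N\fA<X$
vanish, whence $|X^s(F_1(s)-F_\psi(s))|\le2X^2\zeta_E(2)$ for $\sigma\ge2$.

Now consider the holomorphic function
\[
G(s)=X^s\,\frac{s(s-1)}{(s+1)^{2+n\eta/2}}\,\bigl(F_1(s)-F_\psi(s)\bigr)
\qquad(\sigma>\sigma_0).
\]
We have just seen that it is bounded for $\sigma\ge2$, and Lemma~\ref{T:401}
gives $|G(s)|\le2X^\sigma(c^nd\,N\fF)^{\eta/2}$. So $G$ is bounded in the
whole half-plane. By the maximum principle for bounded functions on a
half-plane,
\[
\frac{X}{2^{2+n\eta/2}}\cdot\frac{\eta h(1)}{h(1+\eta)}=G(1)
\le2X^{\sigma_0}(c^nd\,N\fF)^{\eta/2}.
\]
This is \eqref{E:main}.
\end{proof}

\subsection{Proof of (A)}

Take $\eta=1$. We have $h(2)\le\zeta_E(2)\le2^n$. If $\fF$ has $\omega$
distinct prime factors, then Lemma~\ref{T:203} gives
\[
h(1)=\operatorname{Res}_{s=1}\zeta_E(s)\prod_{\fP\mid\fF}(1-N\fP^{-1})
\ge16^{-n}d^{-1/2}\,2^{-\omega}.
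\]
Hence \eqref{E:main} yields
$X\le8\,(32\sqrt{2c})^n\,2^\omega\,d\,(N\fF)^{1/2}$, and (A) follows from
Lemma~\ref{T:202}(3). \qed

\subsection{Proof of (B)}

Assume GRH. Put $M=\log(3^nd\,N\fF)>n$ and take $\eta=1/M$. Then
\eqref{E:main} gives $X^{1/2}\ll M\,h(1+\eta)/h(1)$. It is therefore enough to
show that $h'/h\le O(M)$ on $[1,2]$, for then $h(1+\eta)\ll h(1)$.

Write $\xi(s)=\xi(s,1)$, and let $1\le\sigma\le2$. In the logarithmic
derivative of $\xi/h$, the factor $s$ and the gamma factors contribute $O(n)$,
the discriminant $\frac12\log d$, and the Euler factors at $\fF$ at most
$\log N\fF$ in absolute value. Thus
\[
\frac{h'}h(\sigma)=\frac{\xi'}\xi(\sigma)+O(M).
\]
Since $L_\fF(\sigma,1)$ decreases for $\sigma>1$, we have $(h'/h)(2)\le1$, and
so $(\xi'/\xi)(2)\le O(M)$. Finally, write $\rho=\frac12+i\gamma$. By
\eqref{E:had},
\[
\Bigl(\sigma-\frac12\Bigr)\frac{\xi'}\xi(\sigma)
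=\sum_\rho\frac{(\sigma-\frac12)^2}{(\sigma-\frac12)^2+\gamma^2},
\]
which is nonnegative and nondecreasing in $\sigma$. Hence
$(\xi'/\xi)(\sigma)\le3(\xi'/\xi)(2)\le O(M)$ on $[1,2]$. This proves (B), and
completes the proofs of Theorem~\ref{T:101} and of the main theorems. \qed

\end{document}
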